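# A short proof that holomorphic Feynman graph integrals converge on Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yan proved that the Feynman graph integrands of a holomorphic field theory on a closed real-analytic Kähler manifold have divisorial singularities on the Fulton–MacPherson compactification, and that their integrals converge as Cauchy principal values. We give a short proof, based on the transport equations for the heat coefficients and one commutator identity. The proof needs only smooth metrics, which answers a question of Wang and Yan.

## 1. The theorem

### 1.1 Setting

We use the setting of [WY1]. Let $M$ be a closed Kähler manifold of complex dimension $n$, with distance function $\rho$. Let $E$ be a Hermitian holomorphic vector bundle with a nondegenerate holomorphic pairing $\omega:E\otimes E\to K_M$. Both metrics are only assumed to be $C^\infty$.

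**The propagator.** A *kernel* is an $E\boxtimes E$-valued $(0,*)$-form or current on $M\times M$. We write points as $(z,w)$, and $\triangle:M\to M\times M$ is the diagonal. Let $\bar\partial$ be the Dolbeault operator of $M\times M$, and put
$$\vartheta=\bar\partial^*\otimes\mathrm{id},\qquad \Box=\bar\partial\vartheta+\vartheta\bar\partial .$$
Since $\bar\partial_w$ anticommutes with $\vartheta$, the operator $\Box$ is the Dolbeault Laplacian in $z$.

The pairing $\omega$ identifies kernels with operators on $\Omega^{0,*}(M,E)$. Let $\delta$ and $\mathcal H$ be the kernels of the identity and of the harmonic projection. Near a point of the diagonal we use the same holomorphic chart and frame on both factors, and set $u=z-w$. Then
$$\delta=\delta_0(u)\,\sigma(w)\,d\bar u^1\wedge\dots\wedge d\bar u^n,\qquad \bar\partial\delta=0, \tag{1}$$
where $\delta_0$ is the Dirac distribution and $\sigma$ is a local holomorphic section of $E\otimes E$.

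The *propagator* $P$ is defined by $\bar\partial P=\delta-\mathcal H$ and $P\in\operatorname{im}\vartheta$. If $G$ is the Green operator in $z$, then $\vartheta G\delta$ is a solution. It is the only one, since $P=G\Box P=G\vartheta\bar\partial P$ for every $P\in\operatorname{im}\vartheta$. In terms of the heat kernel $H_t=e^{-t\Box}\delta$,
$$P=\lim_{\epsilon\to0}P_\epsilon,\qquad P_\epsilon=\int_\epsilon^\infty\vartheta H_t\,dt=\vartheta GH_\epsilon .$$
Each $P_\epsilon$ is smooth. A *holomorphic derivative* $D$ is a monomial in the $\partial/\partial z^i$ and $\partial/\partial w^i$, acting on coefficients in holomorphic charts and frames.

**Graph integrands.** Let $\Gamma$ be a directed graph with vertices $1,\dots,\ell$ and ordered edges. Loops and multiple edges are allowed. Each vertex carries a holomorphic Lagrangian density, that is, a $K_M$-valued holomorphic polydifferential operator with one argument in $E$ for each adjacent half-edge.

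Put $P_\epsilon$ on every edge and apply these operators. The result is a smooth form on $M^\ell$. Locally it is a finite sum of terms
$$c\wedge\bigwedge_e \mathrm{pr}_e^*\big(\text{a matrix entry of }D_eP_\epsilon\big). \tag{2}$$
Here $c$ is a holomorphic form, $D_e$ is a holomorphic derivative, and $\mathrm{pr}_e:M^\ell\to M\times M$ records the tail and head of $e$. For a loop, $\mathrm{pr}_e$ factors through $\triangle$. The *graph integrand* $W_\Gamma$ is the limit of this form as $\epsilon\to0$ on the space $\mathrm{Conf}_\ell(M)$ of distinct points. Only its top-degree part is integrated.

**Divisorial singularities.** Let $Z$ be a simple normal crossing divisor in a complex manifold, given locally by $y_1\cdots y_r=0$. A smooth form on the complement has *divisorial singularities* if it is locally a finite sum of terms
$$y^{-\mathbf k}\,L\,\beta ,$$
where $\mathbf k\in\mathbb Z_{\ge0}^r$, $L$ is a monomial in $\log|y_1|^2,\dots,\log|y_r|^2$, and $\beta$ is smooth across $Z$. Negative powers of $\bar y_i$ are not allowed. These forms make up an algebra. Their principal value integral is recalled in §5.

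**Theorem.**

**(a)** *Every holomorphic derivative $DP$ has divisorial singularities on the blow-up of $M\times M$ along the diagonal. More precisely, if $D$ has order $d\ge0$ and $x$ is a local equation of the exceptional divisor, then*
$$DP=x^{-n-d}\alpha+\beta\log|x|^2\qquad\text{with }\alpha,\beta\text{ smooth}.$$

**(b)** *The forms $\triangle^*DP_\epsilon$ converge in $C^\infty$ as $\epsilon\to0$.*

**(c)** *The form $W_\Gamma$ exists and has divisorial singularities on the Fulton–MacPherson compactification $M[\ell]$ of $\mathrm{Conf}_\ell(M)$.*

**(d)** *Let $\tilde\rho^2$ be a smooth function on $M\times M$ that is positive off the diagonal and equals $\rho^2$ near it. Then*
$$\lim_{\epsilon\to0}\int_{\prod_{i<j}\tilde\rho^2(p_i,p_j)>\epsilon}W_\Gamma\;=\;\mathrm{p.v.}\!\int_{M[\ell]}W_\Gamma .$$
*In particular, the limit exists and is independent of $\tilde\rho$.*

### 1.2 Previous work and what is new

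Li and Zhou [LZ] developed regularized integrals on Riemann surfaces, and Wang [W] proved finiteness of holomorphic graph integrals on $\mathbb C^n$.

For real-analytic metrics, the theorem is due to Wang and Yan [WY1, Theorems 2.12, 2.21, 2.26]. It contains their Theorems 1.1–1.3 on BCOV theory: take $E=\Lambda^\bullet T^{1,0}M$ and absorb the holomorphic operator $\partial$ of $P_{\rm BCOV}=(\partial\otimes\mathrm{id})P$ into the vertices.

Their sequel [WY2] shows that heat-kernel and zeta-function regularization give the same value, a topic not treated here. It keeps the analyticity hypothesis and quotes the structure theorem for the propagator from [WY1]. I know of no other proof of the theorem.

This paper has two contributions.

**A simpler proof.** The reduction of (c) and (d) to (a) and (b) is that of [WY1]. The three technical parts of that paper are replaced.

- [WY1, §3.1, §4, Appendix A] use a calculus of analytic "regular expressions", Kähler normal frames, Getzler rescaling, and curvature identities for a model operator. We use an induction on the ordinary transport equations (§§2–3).
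- [WY1, §3.2] uses Mellin transforms and contour shifts. We use one elementary integral (§4).
- [WY1, Appendix B] constructs principal values by boundary estimates and a double induction. We use averaging and dominated convergence (§5).

**Smooth metrics.** Wang and Yan note that analyticity is essential to their proof and ask whether it can be dropped [WY1, Remark 2.13]. The theorem shows that it can.

Several ideas are borrowed. Giving $\bar u$ and $d\bar u$ weight one comes from the version of Getzler's rescaling [Ge] in [WY1], and Proposition 3 is the counterpart of the two vanishing statements in [WY1, §4]. Running a filtration through the transport equations is familiar from the local index theorem; see [Ro]. The Taylor expansion and the non-holomorphic change of variable in §5 go back to Herrera and Lieberman [HL]. Smooth cutoffs are standard in residue theory; see [Sa].

### 1.3 Results used

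Besides basic Kähler geometry and Hodge theory, we use three standard results, all also used in [WY1]: the short-time heat expansion, Borel's lemma, and the existence of $M[\ell]$. Each is stated where it is needed.

## 2. An ideal preserved by radial transport

Near the diagonal, the poles of $P$ will have the form $b_m/\rho^{2m}$. On the blow-up, $\rho^2$ is $x\bar x$ times a smooth positive function. So we must show that $\bar x^m$ divides $b_m$. We keep track of this with an ideal.

Work on $U=\{(\exp_wv,w)\}$, where $w$ ranges over a small ball and $v\in T_wM$ over a small ball about $0$. Write $v^j=dw^j(v)$. Let $\Omega$ be the algebra of smooth $(0,*)$-forms on $U$, and consider the ideal
$$\mathcal I=(\bar u^1,\dots,\bar u^n,\;d\bar u^1,\dots,d\bar u^n)\subset\Omega .$$
Its powers are $\mathcal I^m$, with $\mathcal I^m=\Omega$ for $m\le0$. A smooth kernel on $U$ is a matrix over $\Omega$. We say that it lies in $\mathcal I^m$, or in any other $C^\infty(U)$-submodule, if its entries do. Note that $\triangle^*\mathcal I=0$.

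By the Leibniz rule, $\bar\partial$ and holomorphic derivatives preserve $\mathcal I^m$, and the contraction $\iota_j$ with $\partial/\partial\bar z^j$ maps $\mathcal I^m$ into $\mathcal I^{m-1}$. On a Kähler manifold,
$$\vartheta=-\sum_{i,j} g^{i\bar j}(z)\,\iota_j\Big(\frac{\partial}{\partial z^i}+\Theta_i(z)\Big), \tag{3}$$
where $\sum\Theta_i\,dz^i$ is the Chern connection matrix of $E$. Hence
$$\vartheta\,\mathcal I^m\subset\mathcal I^{m-1},\qquad \Box\,\mathcal I^m\subset\mathcal I^{m-1}. \tag{4}$$

Put $\phi=\rho^2/2$. Let $R=\operatorname{grad}_z\phi$ be the radial vector field, and write $R^j=dz^j(R)$. Let $\nabla$ be the connection in $z$ induced by the Levi-Civita and Chern connections. *Radially parallel* means parallel along the curves $s\mapsto(\exp_w sv,w)$.

**Lemma 1.** *If $U$ is small enough, then:*

1. *$\phi=\sum\phi_{ij}u^i\bar u^j$ for a smooth positive definite Hermitian matrix $(\phi_{ij})$.*
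2. *$\bar R^j-\bar u^j\in\mathcal I^2$.*
3. *$\mathcal I$ is generated by the $\bar v^j$ together with radially parallel $(0,1)$-forms $\eta^j$ that equal $d\bar u^j$ at points of the diagonal.*

*Proof.* Let $A(s)$ be the matrix of parallel transport on $T^{1,0}M$ along $\gamma(s)=\exp_w sv$. Since $M$ is Kähler, the connection matrix on $T^{1,0}M$ has the form $\sum C_i\,dz^i$. In holomorphic components, therefore,
$$\dot\gamma=Av,\qquad \dot A=-\sum_i(Av)^i\,C_i(\gamma)A,\qquad A(0)=1 .$$
Integrating gives $A(s)=1+\sum v^iA_i(s)$, with $A_i$ smooth in $(s,v,w)$, and
$$u=\Big(\int_0^1A(s)\,ds\Big)v,\qquad R^j=(A(1)v)^j .$$
The matrix $\int_0^1A\,ds$ is invertible for small $v$. So $\phi=\sum g_{i\bar j}(w)v^i\bar v^j$ gives the first claim. Also, the $u^j$ and the $v^j$ generate the same ideal of smooth functions, and $R^j-u^j$ lies in its square. Conjugating gives the second claim.

The coframe $\overline{A(1)}^{\,-1}d\bar z$ is radially parallel, and so is $d\bar w$. Put $\eta=\overline{A(1)}^{\,-1}d\bar z-d\bar w$. Then $\eta^j\equiv d\bar u^j$ modulo $(\bar v^1,\dots,\bar v^n)$, which gives the third claim. ∎

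By the Weitzenböck formula, $\Box-\frac12\nabla^*\nabla$ has order zero [BGV, §3.6]. So the *transport operator* $T:=[\phi,\Box]-n$ satisfies
$$T=\nabla_R+\tfrac12\operatorname{div}R-n=J^{-1/2}\circ\nabla_R\circ J^{1/2}, \tag{5}$$
where $J>0$ is the Jacobian of $\exp_w$ at $v$.

**Lemma 2.** *Let $k\ge1$ and let $a$ be a smooth kernel on $U$. If $(T+k)a\in\mathcal I^m$, then $a\in\mathcal I^m$.*

*Proof.* We may assume $m\ge1$, and by (5) we may replace $T$ by $\nabla_R$. For $0\le s\le1$, let $(S_sa)(\exp_wv,w)$ be the radial parallel transport of $a(\exp_w sv,w)$. Integrating $\frac d{ds}(s^kS_sa)$ gives
$$a=\int_0^1s^{k-1}S_s\big((\nabla_R+k)a\big)\,ds .$$
By Lemma 1, $(\nabla_R+k)a$ is a sum of terms $\mu\wedge c$, where $c$ is a smooth kernel and $\mu$ is a monomial of degree $m$ in the $\bar v^j,\eta^j$. If $\mu$ has degree $q$ in $\bar v$, then $S_s\mu=s^q\mu$. So this term contributes $\mu\wedge\int_0^1s^{k-1+q}S_sc\,ds$, which lies in $\mathcal I^m$. ∎

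## 3. The heat coefficients

We use the standard heat expansion [BGV, Theorems 2.26 and 2.30], applied to $2\Box$ at time $t/2$. Away from the diagonal, $H_t$ and its derivatives are locally $O(t^\infty)$ as $t\to0$. On $U$ there are smooth kernels $a_k$, with $a_{-1}=0$, such that
$$H_t\sim e^{-\phi/t}\sum_{k\ge0}t^{k-n}a_k,\qquad (T+k)a_k=-\Box a_{k-1}. \tag{6}$$
Here $\sim$ means that for all $l$ and $q$, every sufficiently long partial sum has error $O(t^q)$ in $C^l$ on compact sets. Such expansions can be differentiated termwise in $z$ and $w$.

At points of the diagonal, $a_0$ represents a constant times the identity. By (1), it is therefore a multiple of $d\bar u^1\wedge\dots\wedge d\bar u^n$ at those points.

By (3), the commutator of $\phi$ with $\vartheta$ is a contraction:
$$\iota:=[\phi,\vartheta]=\sum_j\bar R^j\iota_j .$$

**Proposition 3.** *For every $k\geq 0$, both $a_k$ and $\vartheta a_k$ lie in $\mathcal I^{n-k}$.*

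*Proof.* By (5) and (6), $J^{1/2}a_0$ is radially parallel. It is a multiple of the radially parallel form $\eta^1\wedge\dots\wedge\eta^n$ on the diagonal, hence on all of $U$. So $a_0\in\mathcal I^n$. If $k\ge1$ and $a_{k-1}\in\mathcal I^{n-k+1}$, then $(T+k)a_k\in\mathcal I^{n-k}$ by (4) and (6). Lemma 2 gives $a_k\in\mathcal I^{n-k}$.

For $\vartheta a_k$ we must gain one power of $\mathcal I$ over (4). Consider the even derivation
$$N=\bar\partial\iota+\iota\bar\partial .$$
It maps $\Omega$ into $\mathcal I$, because $\iota$ does and $\bar\partial$ preserves $\mathcal I$. By Lemma 1,
$$N\bar u^j=\bar R^j\equiv\bar u^j,\qquad N\,d\bar u^j=\bar\partial\bar R^j\equiv d\bar u^j\pmod{\mathcal I^2}.$$
The Leibniz rule then gives
$$(N-m)\,\mathcal I^m\subset\mathcal I^{m+1}\qquad(m\ge0). \tag{7}$$

Let $\xi=[\phi,\bar\partial]$. Expanding $[\phi,\bar\partial\vartheta+\vartheta\bar\partial]$ gives
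$$T+n=N+(\xi\vartheta+\vartheta\xi).$$
Since $\vartheta^2=0$, the operator $\vartheta$ commutes with $\xi\vartheta+\vartheta\xi$. Hence
$$[\vartheta,T]=[\vartheta,N].$$
For $a\in\mathcal I^m$ with $m\ge1$, (4) and (7) now give
$$[\vartheta,T]a=\vartheta Na-N\vartheta a\equiv m\,\vartheta a-(m-1)\,\vartheta a=\vartheta a\pmod{\mathcal I^m}.$$
For $m\le0$ this congruence is vacuous. Taking $a=a_k$, we obtain
$$(T+k+1)\,\vartheta a_k\equiv\vartheta(T+k)a_k=-\Box\,\vartheta a_{k-1}\pmod{\mathcal I^{n-k}} .$$
The right side is zero for $k=0$. For $k\ge1$ it lies in $\mathcal I^{n-k}$, by induction and (4). Lemma 2 gives $\vartheta a_k\in\mathcal I^{n-k}$. ∎

## 4. The propagator: proof of (a) and (b)

Put $\kappa=\sum_j\bar u^j\iota_j$, and define the $C^\infty(U)$-modules
$$\mathcal B^m=\kappa\,\mathcal I^m+\mathcal I^{m+1}\qquad(m\in\mathbb Z).$$
Holomorphic derivatives commute with $\kappa$, so they preserve $\mathcal B^m$. Clearly $\bar u^j\mathcal B^m\subset\mathcal B^{m+1}$. By Lemma 1, $(\iota-\kappa)\mathcal I^m\subset\mathcal I^2\mathcal I^{m-1}\subset\mathcal I^{m+1}$, so $\iota\,\mathcal I^m\subset\mathcal B^m$.

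**Lemma 4.** *If $D$ is a holomorphic derivative of order $d$, then*
$$D\vartheta H_t\sim e^{-\phi/t}\sum_{m\le n+d}t^{-m-1}b_m\qquad\text{with } b_m\in\mathcal B^m. \tag{8}$$

*Proof.* We have $\vartheta(e^{-\phi/t}a)=e^{-\phi/t}(\vartheta a+t^{-1}\iota a)$. So for $d=0$, (6) gives $b_{n-k}=\iota a_k+\vartheta a_{k-1}$. This lies in $\mathcal B^{n-k}$ by Proposition 3.

Applying one more derivative $\partial_*=\partial/\partial z^i$ or $\partial/\partial w^i$ replaces $b_m$ by $\partial_* b_m-(\partial_*\phi)\,b_{m-1}$. This lies in $\mathcal B^m$, because $\partial_*\phi\in(\bar u^1,\dots,\bar u^n)$ by Lemma 1. ∎

**Proof of (b).** For $m\ge0$ we have $\mathcal B^m\subset\mathcal I$, so $\triangle^*b_m=0$. Thus no negative power of $t$ survives in the pullback of (8). Hence $\triangle^*D\vartheta H_t$ is locally bounded in every $C^l$ as $t\to0$, and its integral over $(\epsilon,1)$ converges in every $C^l$. The remaining term $\triangle^*DP_1$ is smooth. ∎

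**Proof of (a).** Off the diagonal, $DP_\epsilon$ converges in $C^\infty$ to $DP=DP_1+\int_0^1D\vartheta H_t\,dt$. To integrate (8), put
$$F_m(s)=\int_0^1t^{-m-1}e^{-s/t}\,dt\qquad(s>0,\ m\in\mathbb Z).$$
Then $F_1(s)=e^{-s}/s$ and $F_m'=-F_{m+1}$. Hence, modulo entire functions of $s$,
$$F_m\equiv\frac{(m-1)!}{s^m}\quad(m\ge1),\qquad F_{-q}\equiv-\frac{(-s)^q}{q!}\log s\quad(q\ge0).$$

Borel's lemma [Hö, Theorem 1.2.6] says that a formal power series in $s$, with coefficients smooth in some parameters, is locally in the parameters the Taylor series at $s=0$ of a jointly smooth function. After shrinking $U$, choose a smooth family of kernels $B(s)$ with Taylor series $-\sum_{q\ge0}(-s)^q\,b_{-q}/q!$, and put $\beta=B(\phi)$. We claim that
$$DP=\sum_{m=1}^{n+d}(m-1)!\,\frac{b_m}{\phi^m}+\beta\log\phi+(\text{a smooth kernel on }U). \tag{9}$$
Given $l$, truncate (8) at $m=-K$, with $K\ge l$ so large that the error is locally bounded in $C^l$ for $0<t\le1$. The integral of the error is then $C^l$. Replacing the truncated coefficient of $\log\phi$ by $\beta$ changes the sum by a smooth multiple of $\phi^{K+1}\log\phi$, which is also $C^l$. So the last term of (9) is $C^l$ for every $l$, as claimed.

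Now take a standard chart $(x,\lambda,w)$ of the blow-up, in which $u=x\lambda$ and one component of $\lambda$ equals $1$. By Lemma 1,
$$\phi=|x|^2\psi\qquad\text{with }\psi\text{ smooth and positive}. \tag{10}$$
In this chart,
$$\bar u^j=\bar x\bar\lambda^j,\qquad d\bar u^j=\bar x\,d\bar\lambda^j+\bar\lambda^j\,d\bar x,\qquad \kappa=\bar x\,\iota_{\partial/\partial\bar x}.$$
Let $m\ge1$. Since $d\bar x\wedge d\bar x=0$, every element of $\mathcal I^m$ pulls back to $\bar x^{m-1}$ times a smooth form. Hence every element of $\mathcal B^m$ pulls back to $\bar x^m$ times a smooth form. So $b_m/\phi^m$ is $x^{-m}$ times a smooth form. Since $\log\phi=\log|x|^2+\log\psi$, (9) gives (a). ∎

## 5. Principal values

Let $Z$ be a simple normal crossing divisor in a complex manifold $X$. A *defining function* is a smooth function $h\ge0$ with zero set $Z$ that is locally of the form $f\,|y^{\mathbf j}|^2$, with $f$ smooth and positive and $\mathbf j\in\mathbb Z_{>0}^r$.

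**Lemma 5.** *Let $\alpha$ be a top-degree form with divisorial singularities along $Z$ and compact support in $X$. For every defining function $h$, the limit $\lim_{\epsilon\to0}\int_{h>\epsilon}\alpha$ exists, and it does not depend on $h$.*

The principal value $\mathrm{p.v.}\int_X\alpha$ is defined, as in [HL] and [WY1], by taking these limits in charts and summing over a partition of unity. The lemma shows that it is well defined, and that it equals $\lim_{\epsilon\to0}\int_{h>\epsilon}\alpha$ for every global defining function $h$.

*Proof.* By linearity and a partition of unity, we may work in an arbitrarily small chart centred at a point of $Z$, with
$$\alpha=y^{-\mathbf k}L\,g\,dV,\qquad h=f\,|y^{\mathbf j}|^2 .$$
Here $g\in C_c^\infty$ and $dV$ is Lebesgue measure. Let $\langle\,\cdot\,\rangle$ denote the average over the torus that rotates $y_1,\dots,y_r$ independently. Both $L$ and $dV$ are invariant, and $L$ is locally integrable.

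*Step 1: averaging removes the pole.* We claim that for every $g\in C_c^\infty$,
$$|\langle y^{-\mathbf k}g\rangle|\le C_{\mathbf k}\,\|g\|_{C^{|\mathbf k|}} . \tag{11}$$
Let $Q_ig$ be the Taylor polynomial of $g$ of degree $<k_i$ in $(y_i,\bar y_i)$ at $y_i=0$, with the other variables as parameters. For $a+b<k_i$, the function $y_i^{a-k_i}\bar y_i^{\,b}$ has mean zero on circles about $0$. So $\langle y^{-\mathbf k}Q_ig\rangle=0$ for every smooth $g$, and on the left of (11) we may replace $g$ by $\prod_i(1-Q_i)g$. Taylor's formula with integral remainder, applied in each variable in turn, bounds this function by $C_{\mathbf k}|y^{\mathbf k}|\,\|g\|_{C^{|\mathbf k|}}$. This proves (11).

*Step 2: smooth cutoffs.* Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We have $\chi(cf)=(\chi\circ\exp)(\log c+\log f)$, and every derivative of $\chi\circ\exp$ is bounded. So the functions $\chi(cf)g$ are bounded in $C^{|\mathbf k|}$, uniformly in the constant $c>0$.

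On each torus orbit outside $Z$, we have $\chi(h/\epsilon)=\chi(cf)$ with the constant $c=|y^{\mathbf j}|^2/\epsilon$. By (11), $\langle y^{-\mathbf k}\chi(h/\epsilon)g\rangle$ is therefore bounded uniformly in $y$ and $\epsilon$. It is supported in a fixed compact set. Dominated convergence gives
$$\int\chi(h/\epsilon)\,\alpha=\int L\,\langle y^{-\mathbf k}\chi(h/\epsilon)g\rangle\,dV\;\longrightarrow\;\int L\,\langle y^{-\mathbf k}g\rangle\,dV .$$
This limit does not depend on $h$.

*Step 3: sharp cutoffs.* Replace $y_1$ by $f^{1/(2j_1)}y_1$. Near the centre of the chart this is a smooth change of coordinates. In the new coordinates $h=|y^{\mathbf j}|^2$, and $\alpha$ is again a finite sum of terms of the form $y^{-\mathbf k}Lg\,dV$.

Average over the torus of the new coordinates. The function $h$ is now invariant, and $\langle\alpha\rangle$ is integrable by (11). Hence
$$\int\big(\mathbf 1_{h>\epsilon}-\chi(h/\epsilon)\big)\,\alpha=\int\big(\mathbf 1_{h>\epsilon}-\chi(h/\epsilon)\big)\,\langle\alpha\rangle\;\longrightarrow\;0$$
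by dominated convergence. Together with Step 2, this proves the lemma. ∎

## 6. Graphs: proof of (c) and (d)

The Fulton–MacPherson space $M[\ell]$ is obtained from $M^\ell$ by successively blowing up diagonals [FM]. The construction is local and applies to complex manifolds. We use the following properties.

- $M[\ell]$ is a compact complex manifold, and $Z=M[\ell]\setminus\mathrm{Conf}_\ell(M)$ is a simple normal crossing divisor.
- For $i\ne j$, the map $(p_i,p_j)$ extends to a holomorphic map $\pi_{ij}$ from $M[\ell]$ to the blow-up of $M\times M$ along the diagonal.
- $Z$ is the union of the preimages of the exceptional divisor under the $\pi_{ij}$.

Let $x$ be a local equation of the exceptional divisor. The holomorphic function $x\circ\pi_{ij}$ has no zeros outside $Z=\{y_1\cdots y_r=0\}$. So locally
$$x\circ\pi_{ij}=(\text{a nowhere vanishing holomorphic function})\cdot(\text{a monomial in }y_1,\dots,y_r). \tag{12}$$

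Let $\epsilon\to0$ in (2). The factor of a loop tends to a smooth form, by (b). The factor of an edge from $i$ to $j\ne i$ tends to an entry of $\pi_{ij}^*D_eP$, which has divisorial singularities by (a) and (12). Such forms make up an algebra, so (c) follows.

Finally, let $h=\prod_{i<j}\tilde\rho^2(p_i,p_j)$. By (10) and (12), $h$ is locally on $M[\ell]$ a smooth positive function times the squared modulus of a monomial in $y_1,\dots,y_r$. It vanishes exactly on $Z$, so it is a defining function. Lemma 5 gives (d). ∎
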